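\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}
\newtheorem{convention}[theorem]{\bf{Convention}}

\newcommand{\Gcal}{{\mathcal{G}}}
\newcommand{\Lcal}{{\mathcal{L}}}
\newcommand{\Rcal}{{\mathcal{R}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Braces, Raut and multipermutation solutions]{Braces with condition Raut and multipermutation solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
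Gateva-Ivanova proved that a nontrivial square-free solution $(X,r)$ of the Yang--Baxter equation has multipermutation level $2$ if and only if its symmetric group $G(X,r)$ satisfies \textbf{lri}, or equivalently \textbf{Raut}. We give a short proof. Under \textbf{Raut}, the obstruction to level $2$ is a bounded endomorphism of a free abelian group, so it vanishes. The argument shows that $G(X,r)$ satisfies \textbf{Raut} if and only if its level is at most $2$, with no hypothesis on $(X,r)$. The same endomorphism shows that every finite brace with \textbf{Raut} has finite multipermutation level. This contains Gateva-Ivanova's companion theorem on finite square-free solutions whose permutation group satisfies \textbf{lri}.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Drinfeld \cite{Dri} proposed to study those solutions of the Yang--Baxter equation (YBE) on $V\otimes V$ which come from a bijection $r$ of $X\times X$, where $X$ is a basis of $V$. An involutive non-degenerate solution $(X,r)$ of this kind determines a group $G=G(X,r)$ and a permutation group $\Gcal=\Gcal(X,r)$, see \cite{ESS}. Each of the two groups acts on itself from both sides, so that it is a symmetric group in the sense of \cite{LYZ,Ta}. Each is also a left brace in the sense of Rump \cite{Ru07}.

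Gateva-Ivanova \cite{GI} combined these two structures to obtain criteria for $(X,r)$ to be a multipermutation solution. The criteria involve two conditions on the actions. Condition \textbf{lri} says that the right action is inverse to the left action, and condition \textbf{Raut} says that the right action is additive. Our main purpose is a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 8.2]{GI}}]\label{main}
Let $(X,r)$ be a nontrivial square-free solution, finite or infinite, and let $G=G(X,r)$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\mpl X=2$;
\item $\mpl G=2$;
\item $G$ acts on itself by automorphisms, that is, $\Lcal_{({}^ba)}=\Lcal_a$ for all $a,b\in G$;
\item $G$ satisfies \textbf{lri};
\item $G$ satisfies \textbf{Raut}.
\end{enumerate}
\item For $m\geq 2$, one has $\mpl X=m$ if and only if the derived group $G_{m-2}=G(\Ret^{m-2}X)$ is nonabelian and satisfies \textbf{lri}.
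\end{enumerate}
\end{theorem}

The difficulty is to obtain level $2$ from (d) or (e). The proof in \cite{GI} extends \textbf{lri} from $X$ to $X\cup X^{-1}$, passes from \textbf{Raut} to \textbf{lri} by two inductions on word length, and then analyses the quadratic relations case by case. Ced\'o, Gateva-Ivanova and Smoktunowicz \cite[Theorem 3.1]{CGIS} proved the equivalence of (b), (c) and (d) for all nontrivial solutions. They expand the action of a generator on $xy^{-1}$ in the free abelian group $(G,+)$, separate two cases, and extend the outcome to $G$ by induction on word length. For \textbf{Raut} they rely on \cite{GI} and assume that $X$ itself satisfies \textbf{lri}. Rump \cite{Ru21} also extended two theorems of \cite{GI} beyond the square-free case, and showed that a finite brace with \textbf{lri} is a multipermutation solution. We know that paper only through its abstract, so our comparison of proofs is with \cite{GI} and \cite{CGIS}.

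We work with arbitrary elements of $G$ from the start. Assume \textbf{Raut} and fix $g,c\in G$. The map
\[
u\longmapsto u^{({}^gc)}-u^c
\]
is additive. One matched pair identity shows that each of its values is a difference of two elements of the orbit of $g$. So the map is bounded on a free abelian group, and it is zero. This gives \textbf{lri} and $\mpl G\leq 2$ together, with no induction, no case distinction and no assumption on $X$.

Two ingredients have precedents. Reading a matched pair identity in $(G,+)$ is the method of \cite[Theorem 3.1]{CGIS}. Evaluating an additive map at a multiple of a generator is Ced\'o's idea in the proof of \cite[Theorem 6.3]{GI}, on two-sided braces. Our contribution is Lemma \ref{key} and its two applications.

Section \ref{prelim} fixes notation and verifies the elementary identities that we need. Section \ref{levels} compares the levels of $X$, $G$ and $\Gcal$, recovering \cite[Theorem 5.15]{GI}. The short argument there is essentially that of Castelli and Trappeniers \cite[Section 3]{CT}, and is included for completeness. Section \ref{central} contains the key lemma and the proof of Theorem \ref{main}. In Section \ref{finite} the same lemma gives a stronger form of \cite[Theorem 8.5]{GI}, without the computation with towers of actions. No result of \cite{GI}, \cite{CGIS}, \cite{CT} or \cite{Ru21} is used in our proofs.

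\section{Preliminaries on solutions, braces and symmetric groups}\label{prelim}

\subsection{Solutions}
\begin{convention}
A \emph{solution} is a nonempty set $X$, of any cardinality, with an involution $r(x,y)=({}^xy,x^y)$ of $X\times X$ such that $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$ and all maps $\Lcal_x\colon y\mapsto{}^xy$ and $\Rcal_y\colon x\mapsto x^y$ are bijective.
\end{convention}

A solution is \emph{square-free} if ${}^xx=x$ for all $x$. It is \emph{trivial} if every $\Lcal_x$ is the identity, that is, if $r$ is the flip. Identifying $x$ and $y$ whenever $\Lcal_x=\Lcal_y$ gives the quotient solution $\Ret X$, see \cite{ESS}. We call $X$ \emph{retractable} if $X\to\Ret X$ is not injective. The \emph{multipermutation level} $\mpl X$ is the least $k\geq0$ with $|\Ret^kX|=1$, and is $\infty$ if there is no such $k$. The group $G(X,r)$ has generators $X$ and relations $xy=({}^xy)(x^y)$. The group $\Gcal(X,r)$ is generated by the permutations $\Lcal_x$ of $X$.

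\subsection{Braces and their actions}
\begin{definition}
A \emph{(left) brace} is a set $B$ with an abelian group law $+$ and a group law $\cdot$ such that $a(b+c)+a=ab+ac$ for all $a,b,c\in B$. We define $\Lcal_a(b)={}^ab$ and $\Rcal_b(a)=a^b$ by
\begin{equation}\label{M3}
ab=a+{}^ab=({}^ab)(a^b).
\end{equation}
The brace satisfies \textbf{lri} if $\Rcal_c=\Lcal_c^{-1}$ for all $c$. It satisfies \textbf{Raut} if $(a+b)^c=a^c+b^c$ for all $a,b,c$.
\end{definition}

Putting $b=c=0$ in the brace axiom shows that the two neutral elements coincide. The axiom says that $\Lcal_a$ is additive, and then ${}^a({}^bc)=abc-ab={}^{ab}c$. So $(B,\cdot)$ acts from the left on $(B,+)$ by automorphisms. In particular \textbf{lri} implies \textbf{Raut}. We write $\Ocal(a)$ for the orbit of $a$ under this action.

\begin{lemma}\label{identities}
In any brace, $a^b$ is a right action of $(B,\cdot)$, and
\begin{gather}
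{}^a(bc)=({}^ab)({}^{(a^b)}c),\tag{\textbf{ML2}}\\
(ab)^c=(a^{({}^bc)})(b^c),\tag{\textbf{MR2}}\\
a^b={}^{({}^ab)^{-1}}a,\qquad\text{equivalently}\qquad a^{({}^{a^{-1}}c)}={}^{c^{-1}}a.\label{inv}
\end{gather}
Consequently the right orbit of $a$ is also $\Ocal(a)$.
\end{lemma}
\begin{proof}
By \eqref{M3}, $a+{}^ab={}^ab+{}^{({}^ab)}(a^b)$, which is \eqref{inv}. Next,
${}^a(bc)={}^ab+{}^{ab}c={}^ab+{}^{({}^ab)}({}^{(a^b)}c)$, which is \textbf{ML2}. Applying \eqref{M3} twice, in the two possible orders, gives
\[
abc={}^a(bc)\,(a^b)^c,\qquad abc=({}^{ab}c)\,(a^{({}^bc)})(b^c).
\]
The first equality says that $a^{bc}=(a^b)^c$, and the second is \textbf{MR2}. Clearly $a^1=a$.
\end{proof}

\begin{remark}
A \emph{symmetric group} \cite{Ta} is a group with left and right actions on itself which satisfy $ab=({}^ab)(a^b)$, \textbf{ML2} and \textbf{MR2}, and for which $r_B(a,b)=({}^ab,a^b)$ is an involution. It is a solution \cite{LYZ}. By Lemma \ref{identities} every brace is a symmetric group.

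Conversely, in a symmetric group define $+$ by $a+{}^ab=ab$. Involutivity makes $+$ commutative, and \textbf{ML2} makes each $\Lcal_a$ additive. Then $(ab)c=a(bc)$ is the associative law for $+$, the element $1$ is neutral, and $-a={}^a(a^{-1})$. So the two notions agree, as in \cite[Theorem 3.6]{GI}, and we speak of braces throughout.
\end{remark}

An \emph{ideal} is a normal subgroup of $(B,\cdot)$ which is a union of orbits. The quotient by an ideal is a brace \cite{Ru07,CJO}, and the quotient map respects both actions.

\begin{lemma}\label{socle}
The left and right actions of a brace $B$ have the same kernel $\soc B$. It is an ideal and an abelian group.
\end{lemma}
\begin{proof}
Let $t=b^{-1}sb$. Then $s+{}^sb=b+{}^bt$ and $b^t=({}^bt)^{-1}sb$. So the three equalities ${}^sb=b$, ${}^bt=s$ and $b^t=b$ are equivalent. Both kernels are normal, hence they coincide. For $s,t\in\soc B$ we have ${}^bt=btb^{-1}$ and $st=s+t$.
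\end{proof}

Put $\Ret B=B/\soc B$, and let $\mpl B$ be the least $k$ with $\Ret^kB=0$. A brace of level $m$ is thus a solvable group of solvable length at most $m$, which is \cite[Theorem 4.22]{GI}.

The only structural result that we quote is the following classical one.

\begin{fact}[\cite{ESS,LYZ,Ru07}]\label{structure}
For every solution $(X,r)$, the group $G=G(X,r)$ is the multiplicative group of a brace in which $X$ is a basis of the free abelian group $(G,+)$, and $r_G$ restricts to $r$ on $X\times X$.
\end{fact}

Hence the left action of $G$ permutes the basis $X$, and $\Gcal(X,r)=G/\soc G=\Ret G$.

\section{The retractions of a solution and of its symmetric group}\label{levels}

A \emph{cycle base} of a brace $B$ is a nonempty union of orbits which generates $(B,+)$. It is a solution under the restriction of $r_B$.

\begin{lemma}\label{base}
If $Y$ is a cycle base of $B$, then its image in $\Ret^kB$ is a cycle base isomorphic to $\Ret^kY$, for all $k\geq0$.
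\end{lemma}
\begin{proof}
The image is clearly a cycle base. As the left action is additive, two elements of $Y$ act alike on $Y$ if and only if they act alike on $B$, that is, if and only if they agree in $\Ret B$. This proves the case $k=1$, and we iterate.
\end{proof}

Taking $Y=B$ shows that $\mpl B$ is the level of the solution $(B,r_B)$.

\begin{proposition}\label{compare}
Let $(X,r)$ be a solution with $|X|\geq2$. Then, finite or not,
\[
\mpl\Gcal=\mpl G-1\leq\mpl X\leq\mpl G.
\]
Suppose that each $x\in X$ is fixed by some $\Lcal_a$, $a\in X$, as happens when $X$ is square-free. Then $\mpl X=\mpl G$.
\end{proposition}
\begin{proof}
The first equality holds because $\Gcal=\Ret G$ and $G\neq0$. Let $Y_k\simeq\Ret^kX$ be the image of $X$ in $B_k=\Ret^kG$. If $B_k=0$, then $|Y_k|=1$. If $|Y_k|=1$, then $B_k$ fixes its additive generator, so $B_{k+1}=0$. This proves the inequalities.

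Now assume the additional hypothesis, and let $|Y_k|=1$, so that $k\geq1$. All elements of $Y_{k-1}$ act on $Y_{k-1}$ by the same permutation, and by the hypothesis this permutation fixes every point. So $Y_{k-1}\subseteq\soc B_{k-1}$, whence $Y_k=\{0\}$ and $B_k=0$.
\end{proof}

\section{The symmetric group $G(X,r)$ satisfies \textbf{Raut} if and only if $\mpl G\leq2$}\label{central}

For elements $g,c,u$ of a brace, put
\[
D_{g,c}(u)=u^{({}^gc)}-u^c .
\]

\begin{lemma}\label{key}
In a brace with \textbf{Raut}, the map $D_{g,c}$ is additive, and each of its values is a difference of two elements of $\Ocal(g)$.
\end{lemma}
\begin{proof}
Additivity is immediate from \textbf{Raut}. Put $v=u^{({}^gc)}$. By \textbf{MR2}, $(ug)^c=v\,(g^c)$. Writing both products as sums and using \textbf{Raut} on the left, we get
\[
u^c+({}^ug)^c=v+{}^v(g^c).
\]
Thus $D_{g,c}(u)=({}^ug)^c-{}^v(g^c)$, and both terms lie in $\Ocal(g)$.
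\end{proof}

\begin{theorem}\label{general}
Let $(X,r)$ be any solution. The following conditions on $G=G(X,r)$ are equivalent:
\begin{enumerate}
\item \textbf{Raut};
\item \textbf{lri};
\item $\Lcal_{({}^gc)}=\Lcal_c$ for all $g,c\in G$;
\item ${}^a(bc)=({}^ab)({}^ac)$ for all $a,b,c\in G$;
\item $\mpl G\leq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Longrightarrow$ (3). Put $\|\sum_{x\in X}n_xx\|=\sum_{x\in X}|n_x|$. The left action permutes $X$, so this norm is constant on orbits. By Lemma \ref{key},
\[
n\,\|D_{g,c}(u)\|=\|D_{g,c}(nu)\|\leq2\|g\|\qquad\text{for all } n\geq1.
\]
Hence $D_{g,c}=0$, that is, $\Rcal_{({}^gc)}=\Rcal_c$. By Lemma \ref{socle} this is (3).

(3) $\Longrightarrow$ (2) $\Longrightarrow$ (1). By \eqref{inv} and (3), $u^c=\Lcal_{({}^uc)}^{-1}(u)=\Lcal_c^{-1}(u)$, which is additive in $u$.

(3) $\Longleftrightarrow$ (4). By \textbf{ML2}, (4) says that $\Lcal_{(a^b)}=\Lcal_a$ for all $a,b$. So both conditions say that $\Lcal$ is constant on orbits.

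(3) $\Longleftrightarrow$ (5). Both say that the left action of $G/\soc G$ on itself is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Proposition \ref{compare} gives $\mpl X=\mpl G$. As $X$ is nontrivial, $\Ret G\neq0$, so $\mpl G\geq2$. Now apply Theorem \ref{general}.

(2) The solution $Y=\Ret^{m-2}X$ is square-free, and $\mpl X=m$ if and only if $\mpl Y=2$. Trivial solutions have level at most $1$. So by (1), $\mpl Y=2$ if and only if $Y$ is nontrivial and its group $G_{m-2}$ satisfies \textbf{lri}.

It remains to see that $Y$ is trivial exactly when $G_{m-2}$ is abelian. If $Y$ is trivial, the defining relations say that the generators commute. Conversely, for distinct $x,y\in Y$, the equality $xy=yx$ reads $x+{}^xy=y+{}^yx$. Since $Y$ is a basis, this forces ${}^yx=x$.
\end{proof}

\section{A finite brace with \textbf{Raut} is a multipermutation solution}\label{finite}

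In a finite brace, fixed points and coprime orders take the place of the norm. Under the hypothesis \textbf{lri} the next theorem is due to Rump \cite{Ru21}. Condition \textbf{Raut} is strictly weaker for finite braces, by an example in \cite{CGIS}.

\begin{theorem}\label{finitebrace}
Every finite brace $B$ with \textbf{Raut} has finite multipermutation level.
\end{theorem}
\begin{proof}
Condition \textbf{Raut} passes to quotients, so we need only show that $B\neq0$ implies $\soc B\neq0$. For this it suffices to find $g\neq0$ with $D_{g,c}=0$ for all $c$. Indeed, if $\soc B=0$, then $c\mapsto\Rcal_c$ is injective, so such an element satisfies ${}^gc=c$ for all $c$. Then $g\in\soc B$, a contradiction.

\textbf{1.} Suppose $|B|$ is a power of a prime $p$. The $p$-group $(B,\cdot)$ fixes $0$, hence it also fixes some $g\neq0$. Then $\Ocal(g)=\{g\}$, and all $D_{g,c}$ vanish by Lemma \ref{key}.

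\textbf{2.} In general, write $(B,+)=P\oplus Q$, where $P\neq0$ is a Sylow subgroup. Both summands are unions of orbits. Hence they are subbraces, and $B=PQ$ by counting. The element $D_{g,c}(u)$ lies in any summand containing $u$, by its definition, and in any summand containing $g$, by Lemma \ref{key}. Therefore
\begin{equation}\label{coprime}
D_{g,c}(u)=0\quad\text{if one of $g,u$ lies in $P$ and the other in $Q$.}
\end{equation}
By Step 1, the set $S=\soc P=\{s\in P\mid u^s=u\text{ for all }u\in P\}$ is nonzero. It is invariant under the left action of $P$ by Lemma \ref{socle}, and under that of $Q$ by \eqref{coprime}. So it is a union of orbits of $B$.

Choose $0\neq g\in S$, and let $c\in B$. Both $g$ and $g^c$ lie in $S$, so the equality $gc=({}^gc)(g^c)$ shows that $c$ and ${}^gc$ have the same right action on $P$. Thus $D_{g,c}$ vanishes on $P$. It vanishes on $Q$ by \eqref{coprime}, so $D_{g,c}=0$.
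\end{proof}

A solution is the \emph{strong twisted union} of its orbits $X_i$ if, for $i\neq j$, $b\in X_i$ and $y\in X_j$, the elements $y$, ${}^by$ and $y^b$ have the same left action on $X_i$ and the same right action on $X_i$; compare \cite{GIC}. The following statement contains \cite[Theorem 8.5]{GI}. The argument for its first part follows the original one.

\begin{theorem}\label{perm}
Let $(X,r)$ be a solution with permutation group $\Gcal$.
\begin{enumerate}
\item Suppose $X$ is square-free and $\Gcal$ satisfies \textbf{lri}. Then either $X$ is retractable, or its orbits are trivial solutions and $X$ is their strong twisted union.
\item If $X$ is finite and $\Gcal$ satisfies \textbf{Raut}, in particular if it satisfies \textbf{lri}, then $\mpl X<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $X$ is not retractable, then Lemma \ref{base} identifies it with a cycle base of $\Gcal$. For $x\in X$ and $g\in\Gcal$, condition \textbf{lri} and ${}^xx=x$ give
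\[
(xg)^x=\Lcal_x^{-1}(x+{}^xg)=x+g=x\,(g^x).
\]
Comparing with \textbf{MR2}, we find $x^{({}^gx)}=x$. So each orbit $X_i$ acts trivially on itself from the right, and by \textbf{lri} also from the left.

Now let $b\in X_i$ and $y\in X$. In the relations $by=({}^by)(b^y)$ and $yb=({}^yb)(y^b)$, the factors $b$, $b^y$ and ${}^yb$ lie in $X_i$, so they act trivially on $X_i$. Hence $y$, ${}^by$ and $y^b$ act alike on $X_i$, from either side.

(2) We may assume $|X|\geq2$. The brace $\Gcal$ is finite, so Theorem \ref{finitebrace} and Proposition \ref{compare} apply.
\end{proof}

\section{Epilogue}

Lemma \ref{key} has given two implications, valid for every solution $(X,r)$, square-free or not.
\begin{enumerate}
\item If $G(X,r)$ satisfies \textbf{Raut}, then it satisfies \textbf{lri} and has level at most $2$.
\item If $X$ is finite and $\Gcal(X,r)$ satisfies \textbf{Raut}, then $X$ is a multipermutation solution.
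\end{enumerate}
In Theorem \ref{main}, square-freeness is needed only to exclude the case $\mpl X=\mpl G-1$.

\end{document}
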